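\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Amax}{\mathrm{A_{max}}}
\newcommand{\Xmin}{\mathrm{X_{min}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Minimax Lower Bound for\\ Noisy Matrix Completion Under Sparse Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the minimax lower bound of Sambasivan and Haupt for recovering a product of two bounded matrices, one of them sparse, from noisy observations of some of its entries. We give a short, self-contained proof with explicit constants. It repeats one two-valued block periodically and bounds the error one entry at a time, using a completed square and Jensen's inequality. No packing set or multiple-hypothesis test is needed. The bounds for Gaussian, Laplace and one-bit observations follow as special cases. The same argument covers Poisson observations, which previously required their own construction, and gives a stronger bound for them.
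\end{abstract}

\section{Introduction}

In matrix completion one sees a subset of the entries of a matrix, usually with noise, and must estimate all of them. This is possible only when the matrix has structure. Low rank is the best understood example, with guarantees for exact \cite{CR}, noisy \cite{KLT} and quantized \cite{DPBW} observations.

A \emph{sparse factor model} asks in addition that the $n_1\times n_2$ matrix be a product $DA$, with inner dimension $r$, in which $A$ has at most $k$ nonzero entries. Soni et al.\ \cite{SJHG} showed that penalized maximum likelihood attains a per-entry squared error of order $(n_1r+k)/m$, up to a logarithm, from about $m$ observations. Sambasivan and Haupt \cite{SH} proved the corresponding lower bound. For each factor in turn, they build a family of matrices, thin it to a well-separated subset by the Varshamov--Gilbert lemma, and apply a multiple-testing theorem \cite[Lemma 2.9, Theorem 2.5]{Tsy}. They then merge the two tail bounds and pass to expectations. For Poisson observations they repeat these steps with two further families. Later lower bounds for related matrix \cite{KLTZ} and tensor \cite{ZN1,ZN2} models do not, to our knowledge, shorten this argument.

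Here we use the fact that the Frobenius risk is a sum over entries, so that each entry can be treated as a choice between two numbers. This removes the thinning, the testing theorem and the tail bounds. We also pick the factor with more degrees of freedom at the outset, so the statistical argument is made once, with one amplitude. Finally, the two numbers are arbitrary, so Poisson observations need only a different substitution.

The ingredients are classical, and our contribution is their combination. Repeated blocks appear in the lower bounds of \cite{KLT}. The two factorizations we use are those of \cite{SH}, except that we keep the last, incomplete copy of the block. Averaging two-point bounds over a hypercube is Assouad's method \cite{Ass}. Lemma~\ref{lem:two} is a form of Le Cam's two-point bound \cite{LC,PW}, with a Jensen step in the manner of Bretagnolle and Huber \cite{BH}. The closest arguments we know in matrix completion are those of Chatterjee \cite[Theorem 1.2]{Cha}, who bounds the Bayes risk of a copied random block, and of McRae and Davenport \cite[Theorem 4]{MD}, who apply Assouad's lemma to the error caused by missing entries. Neither result concerns a sparse factor.

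Section~\ref{sec:prob} sets up the problem, Section~\ref{sec:res} states the results, and Section~\ref{sec:con} concludes. The proofs are in the Appendix and rely on none of the works just cited.

\subsection{Notations and Preliminaries}

Write $a\wedge b=\min\{a,b\}$. For a matrix $M$, the symbols $\|M\|_0$, $\|M\|_\infty$ and $\|M\|_F$ denote its number of nonzero entries, its largest absolute entry and its Frobenius norm. The $a\times a$ identity matrix is $I_a$. For distributions $P,Q$ with densities $p,q$ relative to a common measure, the Kullback--Leibler (KL) divergence is $K(P,Q)=\EE_P\log(p/q)$. It is nonnegative by Jensen's inequality.

\section{Problem Statement}\label{sec:prob}

\subsection{Observation Model}

We work in the setting of \cite[Section II]{SH}. Fix $\Amax>0$ and positive integers with
\begin{equation}\label{eq:range}
r\le n_1\wedge n_2,\qquad r\le k\le rn_2,\qquad m\le n_1n_2 .
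\end{equation}
The unknown matrix $X$ lies in
\[
\cX=\bigl\{DA:\ D\in\RR^{n_1\times r},\ A\in\RR^{r\times n_2},\ \|D\|_\infty\le1,\ \|A\|_\infty\le\Amax,\ \|A\|_0\le k\bigr\}.
\]
Each location $(i,j)$ enters a set $\cS$ independently with probability $m/(n_1n_2)$. Given $\cS$, we observe independent variables $Y_{ij}\sim\PP_{X_{ij}}$ for $(i,j)\in\cS$, where $\{\PP_x\}$ is a family of scalar distributions with densities or mass functions. Let $\PP_X$ be the law of the data $(\cS,Y_\cS)$, and $\EE_X$ the corresponding expectation.

The law of $\cS$ does not depend on $X$, so the log-likelihood ratio of two matrices is a sum over the observed entries. Taking its expectation gives
\begin{equation}\label{eq:add}
K(\PP_X,\PP_{X'})=\frac{m}{n_1n_2}\sum_{i,j}K(\PP_{X_{ij}},\PP_{X'_{ij}}).
\end{equation}

\subsection{The minimax risk}

The minimax risk over a set $\cF$ of matrices is
\[
\cR^*_{\cF}=\inf_{\hat X}\ \sup_{X\in\cF}\ \frac{\EE_X\|\hat X-X\|_F^2}{n_1n_2},
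\]
where $\hat X$ ranges over all estimators based on $(\cS,Y_\cS)$. If $\cF\subseteq\cX$, then $\cR^*_{\cX}\ge\cR^*_{\cF}$.

\section{Main Results and Implications}\label{sec:res}

We first state the general bound, which is proved in Appendix~A, and then turn to four noise models. Throughout,
\[
\Delta=\min\{1,k/n_2\}.
\]

\begin{theorem}\label{thm:main}
Suppose that, for some $\mu>0$ and all $x,y\in[0,\Amax]$,
\begin{equation}\label{eq:quad}
K(\PP_x,\PP_y)\le\frac{(x-y)^2}{2\mu^2}.
\end{equation}
Then, for all parameters satisfying \eqref{eq:range},
\begin{equation}\label{eq:main}
\cR^*_{\cX}\ \ge\ \frac1{4e}\,\min\left\{\Delta\,\Amax^2,\ \frac{\mu^2}{3}\cdot\frac{n_1r+k}{m}\right\}.
\end{equation}
\end{theorem}

This is \cite[Theorem III.1]{SH}, with its absolute constants given the values $C=1/(4e)$ and $\gamma^2=1/3$. The restrictions $n_1,n_2\ge2$ and $k\le n_1n_2/2$ imposed there are not needed. For large $m$, the bound is proportional to the number of degrees of freedom per observation. For small $m$, it levels off at a multiple of $\Delta\Amax^2$, where $\Delta$ is the largest possible fraction of nonzero columns. The proof uses only nonnegative factors and matrices with entries in $[0,\Amax]$, so the bound persists under these extra constraints.

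\begin{remark}
The condition $k\le rn_2$ is a standing assumption of \cite[Section II-A]{SH}, although it is not repeated in the theorem there. A larger $k$ defines the same class as $k=rn_2$, and cannot be used in \eqref{eq:main}, whatever the constants. To see this, take $r=1$, $n_1=n_2=n$ even, $m=n^2$, $\Amax=1$ and $Y=X+Z$, where $Z$ has independent standard Gaussian entries. The best rank-one approximation $\hat X$ of $Y$ satisfies
\[
\|\hat X-X\|_F^2\le2\langle Z,\hat X-X\rangle\le2\sqrt2\,\|Z\|_{\rm op}\|\hat X-X\|_F .
\]
Since $\EE\|Z\|_{\rm op}^2=O(n)$ \cite[Section 4.4]{Ver}, the risk is $O(1/n)$. Putting $k=n^2/2$ in \eqref{eq:main} would bound it below by a constant.
\end{remark}

\subsection{Additive Gaussian Noise}

For Gaussian noise, $\mu$ is the standard deviation; see Appendix~B.

\begin{corollary}[Gaussian noise]\label{cor:g}
If $Y_{ij}=X_{ij}+\xi_{ij}$ with independent $\xi_{ij}\sim\mathcal N(0,\sigma^2)$, then \eqref{eq:main} holds with $\mu=\sigma$.
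\end{corollary}

For fixed amplitudes and noise level, and $m\ge n_1r+k$, $k\ge n_2$, this is within a logarithmic factor of the rate in \cite{SJHG}. Taking $k=rn_2$ gives the low-rank rate $(n_1+n_2)r/m$ of \cite{KLT}.

\subsection{Additive Laplace Noise}

Laplace noise changes only the leading factor; see Appendix~C.

\begin{corollary}[Laplace noise]\label{cor:l}
If $Y_{ij}=X_{ij}+\xi_{ij}$ with independent $\xi_{ij}$ of density $\frac\tau2e^{-\tau|z|}$, then \eqref{eq:main} holds with $\mu=1/\tau$.
\end{corollary}

\subsection{One-bit Observation Model}

Let $F$ be a distribution function with bounded density $f$, and assume $F(0)>0$ and $F(\Amax)<1$. Define $c_F\ge0$ by
\[
c_F^2=\sup_{0\le t\le\Amax}\frac1{F(t)(1-F(t))}\ \cdot\sup_{0\le t\le\Amax}f(t)^2 .
\]
The next statement is proved in Appendix~D.

\begin{corollary}[One-bit observations]\label{cor:b}
If $\PP_x$ is the Bernoulli law with mean $F(x)$, then \eqref{eq:main} holds with $\mu=1/c_F$, read as $\infty$ when $c_F=0$.
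\end{corollary}

The constant in \cite{SH} takes both suprema over $|t|\le r\Amax$. It is at least $c_F$, so the one-bit bound stated there follows.

\subsection{Poisson-distributed Observations}

Poisson rates must be positive, so we fix $0<\Xmin\le\Amax$ and consider
\[
\cX'=\{X\in\cX:\ X_{ij}\ge\Xmin\text{ for all }i,j\}.
\]
A matrix in $\cX'$ has no zero column, which forces $k\ge n_2$. The following bound is proved in Appendix~E.

\begin{theorem}[Poisson observations]\label{thm:p}
Let $\PP_x$ be the Poisson law with mean $x$. If \eqref{eq:range} holds and $k\ge n_2$, then
\begin{equation}\label{eq:p}
\cR^*_{\cX'}\ \ge\ \frac1{4e}\,\min\left\{(\Amax-\Xmin)^2,\ \frac{\Xmin}{3}\cdot\frac{n_1r+k}{m}\right\}.
\end{equation}
\end{theorem}

For comparison, the lower bound in \cite[Theorem III.2]{SH} is
\[
C\min\left\{(\Amax-\Xmin)^2,\ \frac{k-n_2}{n_2}\,\Amax^2,\ \gamma^2\Xmin\,\frac{n_1r+k-n_2}{m}\right\}.
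\]
It follows from \eqref{eq:p}, and unlike \eqref{eq:p} it always vanishes at $k=n_2$. The construction in \cite{SH} spends $n_2$ nonzero entries of $A$ on a constant background that keeps the rates positive. Our block has positive entries and its copies fill the whole matrix, so no background is required.

\section{Conclusion}\label{sec:con}

The lower bounds of \cite{SH} follow from one property of the model class. It contains a family in which at least $(n_1r+k)/3$ binary choices can be made freely, each controlling its own group of entries, with groups of nearly equal size. Once this family is written down, the estimation problem can be analyzed one entry at a time, and the noise enters only through the divergence between two scalar distributions.

\appendix

The only statistical tool we need is the following two-point inequality.

\begin{lemma}\label{lem:two}
For any distributions $P,Q$, any real statistic $T$ and any $x,y\in\RR$,
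\[
\tfrac12\EE_P(T-x)^2+\tfrac12\EE_Q(T-y)^2\ \ge\ \tfrac14(x-y)^2\,e^{-K(P,Q)} .
\]
\end{lemma}

\begin{proof}
We may assume $K(P,Q)<\infty$. Let $p,q$ be densities of $P,Q$, and let $H$ have density $h=(p+q)/2$. Completing the square gives
\[
(p+q)\bigl[p(T-x)^2+q(T-y)^2\bigr]=pq\,(x-y)^2+\bigl[p(T-x)+q(T-y)\bigr]^2 .
\]
Drop the last term, divide by $4h$ and integrate over $\{h>0\}$. The left side of the lemma is then at least $\frac14(x-y)^2\,\EE_P[q/h]$. By Jensen's inequality,
\[
\log\EE_P[q/h]\ \ge\ \EE_P\log(q/h)=K(P,H)-K(P,Q)\ \ge\ -K(P,Q).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix distinct $x,y\in[0,\Amax]$. We choose their values at the end.

\emph{The family.} Put $\ell=k\wedge n_2=\Delta n_2$ and $s=\lfloor k/\ell\rfloor$. By \eqref{eq:range}, we have $r\le\ell$ and $1\le s\le r\le n_1$. Let $(u,v)$ be whichever of $(n_1,r)$ and $(s,\ell)$ has the larger product, taking either in a tie. Since $k<(s+1)\ell\le2s\ell$,
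\begin{equation}\label{eq:dof}
n_1r+k\le3uv .
\end{equation}
For a block $B\in\{x,y\}^{u\times v}$, let $X^B$ be the $n_1\times n_2$ matrix whose first $\ell$ columns are filled by repeating $B$ periodically, cutting the last copy short if necessary, and whose other columns are zero. Let $\cF$ be the set of all these matrices.

We check that $\cF\subseteq\cX$. Let $J_{a,b}$ consist of the first $b$ columns of $(I_a\,|\,I_a\,|\cdots)$. Then
\[
X^B=\begin{cases}
(B/\Amax)\cdot(\Amax J_{r,\ell}\,|\,0)&\text{if }(u,v)=(n_1,r),\\[2pt]
J_{s,n_1}^{T}\cdot(B\,|\,0)&\text{if }(u,v)=(s,\ell).
\end{cases}
\]
In the second case, pad the factors with zeros to raise the inner dimension from $s$ to $r$. In both cases the left factor has entries in $[0,1]$. The right factor has entries in $[0,\Amax]$, and at most $s\ell\le k$ of them are nonzero.

Each entry of $B$ is copied to at most $\lceil\ell/r\rceil$ locations in the first case, and at most $\lceil n_1/s\rceil$ in the second. In either case this number is
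\begin{equation}\label{eq:copies}
\left\lceil\frac{n_1\ell}{uv}\right\rceil\le\frac{2n_1\ell}{uv}\le\frac{6n_1\ell}{n_1r+k},
\end{equation}
where we used $uv\le n_1\ell$ and \eqref{eq:dof}.

\emph{One entry at a time.} Fix an estimator $\hat X$ and a location $(i,j)$ with $j\le\ell$. Switching the entry of $B$ that is copied to $(i,j)$ splits $\cF$ into pairs $(X,X')$ with $X_{ij}=x$ and $X'_{ij}=y$. The two matrices of a pair differ only at the copies of that entry. By \eqref{eq:add} and \eqref{eq:copies},
\[
K(\PP_X,\PP_{X'})\ \le\ \kappa:=\frac{6m\Delta}{n_1r+k}\,K(\PP_x,\PP_y).
\]
Apply Lemma~\ref{lem:two} with $T=\hat X_{ij}$ to each pair, and average over the pairs:
\[
\frac1{|\cF|}\sum_{X\in\cF}\EE_X(\hat X_{ij}-X_{ij})^2\ \ge\ \tfrac14(x-y)^2e^{-\kappa}.
\]
Now sum over the $n_1\ell=\Delta n_1n_2$ such locations. The largest risk over $\cF$ is at least the average risk, and $\hat X$ was arbitrary, so
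\begin{equation}\label{eq:key}
\cR^*_{\cF}\ \ge\ \frac{\Delta(x-y)^2}{4}\,\exp\left(-\frac{6m\Delta}{n_1r+k}\,K(\PP_x,\PP_y)\right).
\end{equation}
We have not yet used \eqref{eq:quad}.

\emph{The two values.} Take $x=0$, and take $y>0$ with
\[
y^2=\min\left\{\Amax^2,\ \frac{\mu^2(n_1r+k)}{3m\Delta}\right\}.
\]
Then \eqref{eq:quad} gives $\kappa\le1$. Hence $\cR^*_{\cX}\ge\cR^*_{\cF}\ge\Delta y^2/(4e)$, which is \eqref{eq:main}. \hfill$\blacksquare$

\begin{remark}
The proof in \cite{SH} also yields a bound that holds with constant probability, and so does this one. Clip $\hat X$ to $[0,y]$ on the first $\ell$ columns and set it to zero elsewhere. On $\cF$ this does not increase the loss, and the per-entry loss $L$ of the clipped estimator is at most $M=\Delta y^2$. Some $X\in\cF$ has $\EE_XL\ge M/(4e)$. Since $\EE_XL\le M/(8e)+M\,\PP_X\{L\ge M/(8e)\}$, the loss is at least $M/(8e)$ with probability at least $1/(8e)$.
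\end{remark}

\subsection{Proof of Corollary \ref{cor:g}}

For $\xi\sim\mathcal N(0,\sigma^2)$,
\[
K(\PP_x,\PP_y)=\frac{\EE[(\xi+x-y)^2-\xi^2]}{2\sigma^2}=\frac{(x-y)^2}{2\sigma^2}.
\]
Thus \eqref{eq:quad} holds with $\mu=\sigma$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:l}}

Direct integration gives $\EE|\xi+d|=|d|+e^{-\tau|d|}/\tau$ for real $d$. With $t=\tau|x-y|$, it follows that
\[
K(\PP_x,\PP_y)=\tau\,\EE\bigl[|\xi+x-y|-|\xi|\bigr]=t+e^{-t}-1\le t^2/2 .
\]
Thus \eqref{eq:quad} holds with $\mu=1/\tau$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:b}}

Let $x,y\in[0,\Amax]$ and $b=F(y)$. The function
\[
\phi(a)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}
\]
satisfies $\phi(b)=\phi'(b)=0$ and $\phi''(a)=1/(a(1-a))$. By Taylor's theorem and the continuity of $F$, there is a $t$ between $x$ and $y$ with
\[
K(\PP_x,\PP_y)=\phi(F(x))=\frac{(F(x)-F(y))^2}{2F(t)(1-F(t))}\le\frac{c_F^2}{2}(x-y)^2 .
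\]
Thus \eqref{eq:quad} holds with $\mu=1/c_F$, or with every $\mu>0$ if $c_F=0$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:p}}

The claim is trivial if $\Xmin=\Amax$. Otherwise take $x=\Xmin$ and $y=x+d$, where $d>0$ and $d^2$ is the minimum in \eqref{eq:p}. Then $y\le\Amax$. Since $k\ge n_2$, we have $\ell=n_2$ and $\Delta=1$. Every entry of every matrix in $\cF$ is therefore $x$ or $y$, so $\cF\subseteq\cX'$. The inequality $\log(1+t)\ge t-t^2/2$ for $t\ge0$ gives
\[
K(\PP_x,\PP_y)=d-x\log(1+d/x)\le\frac{d^2}{2\Xmin}\le\frac{n_1r+k}{6m}.
\]
By \eqref{eq:key}, $\cR^*_{\cX'}\ge\cR^*_{\cF}\ge d^2/(4e)$. \hfill$\blacksquare$

\end{document}
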